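\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\DeclareMathOperator{\rank}{rank}

\title{Kolmogorov widths of ridge functions\\ and convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We study two multivariate analogues of the class $W_1^1$: the ridge functions
$(\langle\omega,x\rangle-b)_+^k$ and the indicators of convex sets. For
$2<q<\infty$ we find the orders of their Kolmogorov widths in $L_q$. For
$1\le q<2$ and $d\ge2$ we prove that the widths are smaller, by a power of $n$,
than the classical bound given by splines. For example, some $n$-dimensional
subspace approximates the indicators of all convex subsets of the square with
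$L_1$-error $O(n^{-1/2-\delta})$, $\delta>0$.
\end{abstract}

\paragraph{Introduction.}
The Kolmogorov width of a subset $W$ of a normed space $X$ is
$$
d_n(W,X) := \inf_{\dim Q\le n}\,\sup_{f\in W}\,\inf_{g\in Q}\|f-g\|_X,
$$
where $Q$ runs over linear subspaces of $X$. It does not change if $W$ is
replaced by its closed absolutely convex hull.

Among the univariate Sobolev classes of integer smoothness, $W^1_1$ was the last
whose widths were unknown (see~\cite{LGM} for the classical theory
and~\cite{KMR18} for earlier bounds). Malykhin~\cite{Mal25} proved that
\begin{equation}\label{w11}
d_n(W^1_1,L_q)\asymp n^{-1/2}\log n,\quad 2<q<\infty.
\end{equation}
This is a statement about indicators of intervals, since they generate $W_1^1$.
We ask what happens in several variables.

Let $I=[0,1]^d$ and $L_q=L_q(I)$. For an integer $k\ge0$ put $s_+^k=s^k$ if
$s>0$, and $s_+^k=0$ otherwise. Consider the sets
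$$
R^k_d := \{x\mapsto(\langle\omega,x\rangle-b)_+^k\colon |\omega|=1,\ |b|\le d\},
\quad
C_d := \{\mathbf 1_A\colon A\subset I\mbox{ is convex}\}.
$$
Thus $R^0_d\subset C_d$ consists of indicators of half-spaces. The absolutely
convex hull of $R_d^k$ is the variation (or Barron) class of shallow neural
networks with activation $s_+^k$. Its widths measure what linear methods can do
on this class~\cite{Bar93,SX24}. Approximation of plane convex sets by
orthogonal systems was studied by Kashin~\cite{Kas02}.

Let $V_j$ be the space of functions that are polynomials of degree at most $k$
on each dyadic cube of side $2^{-j}$, and let $P_j$ be the orthoprojector onto
$V_j$. Suppose that $f\in R_d^k$, or that $k=0$ and $f\in C_d$. Then $f$ is a
polynomial on all but $O(2^{j(d-1)})$ cubes, and $|f|\lesssim2^{-jk}$ on the
exceptional ones. Hence
\begin{equation}\label{spline}
\|f-P_jf\|_q\lesssim 2^{-j(k+1/q)},\qquad
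d_n(R^k_d,L_q)\lesssim n^{-(k+1/q)/d}.
\end{equation}
The constants in $\lesssim$ and $\asymp$ depend only on $d,k,q$ and on other
fixed parameters. For $q=2$ the rate~\eqref{spline} is optimal, as shown by
Siegel and Xu~\cite{SX24}. We do not know of sharp results for $q\ne2$, $d\ge2$.
It turns out that for $d\ge2$ the value $q=2$ is the only one for
which~\eqref{spline} is optimal.

\begin{theorem}\label{big}
Let $d\ge1$, $k\ge0$, $2<q<\infty$. For $n\ge2$ we have
$$
d_n(R^k_d,L_q)\asymp
\begin{cases}
n^{-(k+1/2)/d}, & d<2k+1,\\
n^{-1/2}\log n, & d=2k+1,\\
n^{-(k+1/q)/(d-1+2/q)}, & d>2k+1.
\end{cases}
$$
The widths $d_n(C_d,L_q)$ have the same order as $d_n(R^0_d,L_q)$.
\end{theorem}

So~\eqref{w11} is the first member, $d=1$ and $k=0$, of a series of critical
cases. The next one is the ReLU activation in dimension three.

Our main result concerns $q<2$. In one variable, splines are optimal in this
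range. In several variables they are not.

\begin{theorem}\label{small}
For every $q\in[1,2)$ there is $\delta=\delta(q)>0$ such that for all $d\ge2$
and $k\ge0$
$$
d_n(R^k_d,L_q)\lesssim n^{-(k+1/q+\delta)/d},\qquad
d_n(C_d,L_q)\lesssim n^{-(1/q+\delta)/d}.
$$
On the other hand, for all $d\ge1$, with $q'=q/(q-1)$,
$$
d_n(R^k_d,L_q)\gtrsim n^{-\lambda},\qquad
\lambda:=\min\Bigl\{\frac{k+1/2}{d}+\frac1q-\frac12,\ \frac{(k+1)q'}{2d}\Bigr\}.
$$
\end{theorem}

The exact exponent for $q<2$ is not determined here, and our $\delta$ is small.
For plane convex sets in $L_1$ the theorem places the exponent in $(1/2,3/4]$.
For each fixed $q\in(1,2)$ and $k$ it shows that the exponent is of order $1/d$.

The lower bound in Theorem~\ref{big} follows the scheme of~\cite{Mal25}: a single
dual family serves all dyadic levels. The Radon transform takes the place of
the Haar coefficients.

Theorem~\ref{small} comes from matrix rigidity. Alman and
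Williams~\cite{AW17} used polynomial interpolation to show that the Walsh matrix
is the sum of a low-rank matrix and a sparse one. Dvir and Liu~\cite{DL20}
treated Fourier and circulant matrices. Malykhin~\cite{Mal24} brought these
ideas to widths in $L_q$, $q<2$; for the trigonometric system and other
characters see Sinai~\cite{Sin26} and Malykhin~\cite{Mal26}.
Lemma~\ref{fourier} below belongs to this line of work, and we do not claim its
method as new. We include a proof because we need the remainder to be small as
an operator in $\ell_1$, a property that survives multiplication of matrices.

The link with geometry is the following. A well-known change of variables turns
all hyperplanes into translates of one paraboloid. Because of curvature, the
Fourier coefficients of the resulting kernel are smaller than its
$L_q$-smoothness suggests. Non-rigidity converts this gain into a better
approximation.

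All our bounds are regular in $n$, so it is enough to consider large $n$ and to
construct subspaces of dimension $O(n)$. Put
\begin{equation}\label{levels}
\begin{gathered}
j_0:=\Bigl\lfloor\frac{\log_2n}{d}\Bigr\rfloor,\qquad
j_1:=\Bigl\lfloor\frac{\log_2n}{d-1+2/q}\Bigr\rfloor,\\
\gamma_j:=2^{j((d-1)/2-k)},\qquad
\Gamma_n:=\sum_{j=j_0}^{j_1}\gamma_j.
\end{gathered}
\end{equation}

\begin{lemma}\label{dyadic}
If $2\le q<\infty$, then $d_n(R^k_d,L_q)\asymp n^{-1/2}\Gamma_n$. For $k=0$ the
same holds for $C_d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{big}]
For $q>2$ we have $j_1-j_0\asymp\log n$. In the three cases $\Gamma_n$ has the
order of $\gamma_{j_0}$, $\log n$ and $\gamma_{j_1}$, respectively.
Substituting~\eqref{levels} gives the result.
\end{proof}

For a matrix $S$ we write $\|S\|$ for its operator norm in $\ell_1$, that is,
the largest $\ell_1$-norm of a column.

\begin{lemma}\label{fourier}
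For every $\eps\in(0,1]$ there are an integer $a\ge2$ and a number
$\kappa=\kappa(\eps)>0$ with the following property. Let $d,s\ge1$, $M=a^s$,
$N=M^d$, and let
$F=(N^{-1/2}e^{2\pi i\langle x,\xi\rangle/M})_{x,\xi\in\Z_M^d}$. Then
$$
F=L+S,\qquad \rank L\le 2N^{1-\kappa},\qquad \|S\|\le N^{\eps}.
$$
\end{lemma}

From this we derive a bound for the translates of an arbitrary kernel. Let
$E_m(K)_q$ denote the best approximation of $K$ in $L_q(\mathbb T^d)$ by
trigonometric polynomials of degree at most $m$ in each variable.

\begin{lemma}\label{shifts}
Let $1\le q<2$ and $\alpha,\beta>0$. Let $K\in L_q(\mathbb T^d)$ be real-valued,
with
$$
E_m(K)_q\lesssim m^{-\alpha},\qquad |\widehat K(\xi)|\lesssim(1+|\xi|)^{-\beta}.
$$
Then for $\eps\in(0,1]$ and $0<\theta\le\kappa(\eps)$
$$
d_n(\{K(\cdot-y)\}_{y\in\mathbb T^d},L_q(\mathbb T^d))\lesssim
n^{-(1+\theta)\alpha/d}+n^{(1+\theta)(1-1/q+2\eps)-\beta/d}.
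$$
\end{lemma}

In particular, the trigonometric rate $n^{-\alpha/d}$ can be improved by a power
of $n$ whenever $\alpha<\beta-d(1-1/q)$.

\paragraph{Proof of Theorem~\ref{small}.}
\emph{Ridge functions.}
Split $R_d^k$ into $2d$ families according to the coordinate of $\omega$ with the
largest modulus and the sign of this coordinate. By the symmetries of the cube
it is enough to approximate the functions
$$
f(x)=(x_d-\langle u,x'\rangle-c)_+^k,\qquad x=(x',x_d),
$$
where $u\in\R^{d-1}$ and $c\in\R$ are bounded. Put
$$
\Phi(x):=(x',\,x_d-|x'|^2/2),\qquad K_0(y):=(y_d+|y'|^2/2)_+^k.
$$
The map $\Phi$ preserves Lebesgue measure, and
\begin{equation}\label{parab}
f(x)=K_0(\Phi(x)-z),\qquad z:=(u,\,c+|u|^2/2).
\end{equation}
The points $\Phi(x)-z$, $x\in I$, lie in a fixed ball. Let
$\chi\in C_c^\infty(\R^d)$ be equal to $1$ on this ball. We regard
$K:=\chi K_0$ as a function on a torus of sufficiently large period.
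By~\eqref{parab}, it suffices to approximate the translates of $K$.

Let us check the assumptions of Lemma~\ref{shifts}. A difference of $K$ of order
$k+1$ with step $h$ is $O(|h|^k)$ in an $O(|h|)$-neighbourhood of the paraboloid
$y_d=-|y'|^2/2$, and is $O(|h|^{k+1})$ elsewhere. So its $L_q$-norm is
$O(|h|^{k+1/q})$. By Jackson's theorem we can take $\alpha=k+1/q$.

Next, substitute $s=y_d+|y'|^2/2$ in the Fourier transform of $K$ on $\R^d$:
\begin{gather*}
\widehat K(\xi)=\int_{\R^{d-1}}H(y')\,
e^{-i\langle\xi',y'\rangle+i\xi_d|y'|^2/2}\,dy',\\
H(y'):=\int_0^\infty\chi(y',s-|y'|^2/2)\,s^ke^{-i\xi_ds}\,ds.
\end{gather*}
The function $H$ is supported in a fixed ball. Integrating by parts $k+1$ times,
we see that $H$ and each of its derivatives are $O((1+|\xi_d|)^{-k-1})$.

If $|\xi'|\ge C|\xi_d|$ with a large $C$, the gradient of the phase has length
$\gtrsim|\xi|$ on the support of $H$. Then $\widehat K(\xi)$ decays faster than
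any power of $|\xi|$. Otherwise $|\xi_d|\asymp|\xi|$. The Fourier transform of
$e^{i\xi_d|y'|^2/2}$ has constant modulus $c_d|\xi_d|^{-(d-1)/2}$, so
$$
|\widehat K(\xi)|\lesssim|\xi_d|^{-(d-1)/2}\|\widehat H\|_1
\lesssim|\xi|^{-k-(d+1)/2}.
$$
Hence we can take $\beta=k+(d+1)/2$.

Put $\sigma:=1/q-1/2>0$. Since $d\ge2$,
$$
1-\frac1q-\frac\beta d=-\frac\alpha d-\frac{d-1}{d}\,\sigma
\le-\frac\alpha d-\frac\sigma2.
$$
Apply Lemma~\ref{shifts} with $\eps=\sigma/8$ and
$\theta=\min\{\kappa(\eps),\sigma/8\}$. The exponent of its second term is at most
$$
-\alpha/d-\sigma/2+2\eps+\theta\le-\alpha/d-\sigma/8.
$$
For the first term we use $\alpha>1/2$. We obtain
\begin{equation}\label{ridge}
d_n(R^k_d,L_q)\lesssim n^{-(k+1/q+\delta_0)/d},\qquad\delta_0:=\theta/2,
\end{equation}
and $\delta_0$ depends only on $q$.

\emph{Convex sets.}
For a convex set $A\subset\R^d$ and a vector $e$ we have
$$
\mathbf 1_A=\mathbf 1_{A+\R_+e}+\mathbf 1_{A-\R_+e}-\mathbf 1_{A+\R e},
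$$
as one checks on each line parallel to $e$. Apply this identity successively to
the $d$ coordinate vectors. It expresses $\mathbf 1_A$ as a signed sum of $3^d$
indicators of convex sets $B$, each satisfying $B+O=B$ for some coordinate
orthant $O$. So it suffices to approximate such sets $B$ for a fixed $O$. We may
assume that $B\ne\varnothing$ and $B\ne\R^d$.

Take orthonormal coordinates $(y',y_d)$ whose last axis is the diagonal of $O$.
Up to a null set, $B$ is the epigraph of a convex function
$\varphi\colon\R^{d-1}\to\R$ with Lipschitz constant $O(1)$. Cover $I$ by
$O(\rho^{-d})$ cubes of the grid of small step $\rho$ in these coordinates.

On the base $Q'$ of each column of cubes, let $\ell_{Q'}$ be the affine function
with the same mean value and the same mean gradient as $\varphi$. The Hessian
$D^2\varphi$ is a positive semidefinite matrix measure. Its mass on a bounded
set is controlled by that of $\Delta\varphi$, and hence by the Lipschitz
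constant. The Poincar\'e inequality, applied twice, gives
$$
\sum_{Q'}\int_{Q'}|\varphi-\ell_{Q'}|
\lesssim\rho^2\sum_{Q'}|D^2\varphi|(Q')\lesssim\rho^2.
$$
Thus $\mathbf 1_B$ is within $O(\rho^{2/q})$ in $L_q$ of the function that equals
$\mathbf 1\{y_d>\ell_{Q'}(y')\}$ in the column over $Q'$. This function is the
indicator of a half-space on every cube. The slopes of $\ell_{Q'}$ are bounded,
so it is non-constant on only $O(\rho^{1-d})$ cubes.

On every cube we use the constants and a rescaled copy of the $m$-dimensional
subspace given by~\eqref{ridge} for $k=0$. The total dimension is
$O(\rho^{-d}m)$ and the total error is
$$
\lesssim\rho^{2/q}+(\rho^{1-d}\rho^{d})^{1/q}\,m^{-(1/q+\delta_0)/d}.
$$
Take $\rho=n^{-2/(3d)}$ and $m=\lceil n^{1/3}\rceil$. The dimension is $O(n)$ and
the error is $O(n^{-(1/q+\delta_0/3)/d})$. So both upper bounds hold with
$\delta=\delta_0/3$.

\emph{Lower bounds.}
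We have $\|P_jg\|_2\lesssim2^{jd(1/q-1/2)}\|g\|_q$. Together
with~\eqref{spline} this gives
$$
d_n(R_d^k,L_2)\lesssim2^{jd(1/q-1/2)}d_n(R_d^k,L_q)+2^{-j(k+1/2)}.
$$
By Lemma~\ref{dyadic} the left side has order $n^{-(k+1/2)/d}$. Choose $j$ with
$2^{jd}$ comparable to a large constant multiple of $n$. The last term is then
absorbed, and we get the first exponent in $\lambda$.

Now let $q>1$. Consider the orthonormal functions
$\sqrt2\cos2\pi\langle\xi,x\rangle$, $\xi\in\{1,\ldots,m\}^d$. By Taylor's formula
with integral remainder, each of them is the sum of a polynomial of degree at
most $k$ and $O(m^{k+1})$ times an element of the closed absolutely convex hull
of $R_d^k$. So they all lie within $O(m^{k+1}d_n(R_d^k,L_q))$ of one subspace of
dimension $n+O(1)$.

Bourgain's theorem~\cite{Bou89} states that, for $p>2$, any $N$ uniformly bounded
orthonormal functions contain at least $N^{2/p}$ functions on whose span the
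norms of $L_p$ and $L_2$ are equivalent. The constant depends only on $p$ and the
uniform bound. Apply it with $p=q'$. By duality, the orthoprojector onto this span
is bounded from $L_q$ to $L_2$.

Take $m\asymp n^{q'/(2d)}$ so that the number of selected functions is at least
twice the dimension of our subspace. Then one of them is at $L_2$-distance at
least $1/\sqrt2$ from the projection of the subspace. Therefore
$d_n(R_d^k,L_q)\gtrsim m^{-k-1}$, which gives the second exponent in $\lambda$.
\qed

\paragraph{Proof of Lemma~\ref{dyadic}.}
\emph{Upper bound.}
We use the theorem of Pajor and Tomczak-Jaegermann~\cite{PT86} in the following
dual form. Let $E$ be a finite-dimensional subspace of a Banach space $X$,
equipped with a Euclidean norm. Let $B_E$ be its unit ball and $G$ a standard
Gaussian vector in $E$. Then
\begin{equation}\label{pt}
d_n(B_E,X)\le Cn^{-1/2}\,\mathsf E\|G\|_X.
\end{equation}

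Take $E=V_{j_1}\ominus V_{j_0}$. For $g\in E$ put $g_j=P_jg-P_{j-1}g$ and
$$
\|g\|_E^2:=\sum_{j_0<j\le j_1}\gamma_j^{-1}2^{jd}\|g_j\|_2^2.
$$
Since $\|g_j\|_\infty\lesssim2^{jd/2}\|g_j\|_2$, the Cauchy--Schwarz inequality
gives $\|g\|_\infty\lesssim\Gamma_n^{1/2}\|g\|_E$. Hence
$\mathsf E\,G(x)^2\lesssim\Gamma_n$ for all $x$, and
$\mathsf E\|G\|_q\lesssim\Gamma_n^{1/2}$.

Let $f$ belong to our class. By~\eqref{spline},
$2^{jd}\|P_jf-P_{j-1}f\|_2^2\lesssim\gamma_j^2$, so
$\|P_{j_1}f-P_{j_0}f\|_E\lesssim\Gamma_n^{1/2}$. By~\eqref{pt}, all these
differences are approximated by one $n$-dimensional subspace with error
$O(n^{-1/2}\Gamma_n)$. It remains to add $V_{j_0}$, which has dimension $O(n)$,
and to note that
$$
\|f-P_{j_1}f\|_q\lesssim2^{-j_1(k+1/q)}\asymp n^{-1/2}\gamma_{j_1}.
$$

\emph{Lower bound.}
Let $A$ be a large integer, to be chosen at the end. In this part $j_0$, $j_1$
and $\Gamma$ are given by~\eqref{levels} with $An$ in place of $n$. The implied
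constants do not depend on $A$.

Fix a smooth function $\psi$ supported in $[-1,1]$ such that
$$
\int_0^\infty s^k\psi(s)\,ds=1,\qquad\int_\R s^l\psi(s)\,ds=0\quad(0\le l\le d).
$$
It exists because $s_+^k$ is not a polynomial on $[-1,1]$. Let
$I'=[1/3,2/3]^d$, and let $T$ be the set of pairs $t=(\omega,b)$ with
$|\omega|=1$, $\omega_1\ge1/2$, $|b|\le d$. We equip $T$ with the product of the
surface measure (the counting measure if $d=1$) and Lebesgue measure. Define
$$
v(s):=\sum_{j=j_0}^{j_1}2^{j(d+1)/2}\psi(2^js),
$$
$$
f_t(x):=(\langle\omega,x\rangle-b)_+^k,\qquad
Z_t(x):=\mathbf 1_{I'}(x)\,v(\langle\omega,x\rangle-b).
$$

We need three properties of the family $Z_t$. First, integration in $b$ gives
\begin{equation}\label{signal}
\int_T\langle f_t,Z_t\rangle\,dt=c\int_0^\infty s^kv(s)\,ds=c\,\Gamma,
\qquad c=c(d)>0.
\end{equation}
Second,
\begin{equation}\label{dualnorm}
\|Z_t\|_{q'}\lesssim\sum_{j=j_0}^{j_1}2^{j((d-1)/2+1/q)}\lesssim(An)^{1/2}.
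\end{equation}
Third, $|\widehat\psi(r)|\lesssim\min\{|r|^{d+1},|r|^{-1}\}$, and hence
$|\widehat v(r)|\lesssim|r|^{(d-1)/2}$. Let $g\in L_2(I')$ be extended by zero.
The Fourier transform of $b\mapsto\langle g,Z_{\omega,b}\rangle$ has modulus
$|\widehat v(r)\widehat g(r\omega)|$. By Plancherel's theorem and polar
coordinates,
$$
\int_T\langle g,Z_t\rangle^2\,dt\lesssim
\int_{|\omega|=1}\int_\R|r|^{d-1}|\widehat g(r\omega)|^2\,dr\,d\omega
\lesssim\|g\|_2^2.
$$
Summing over an orthonormal basis, we see that every orthoprojector $\Pi$ of rank
at most $n$ in $L_2(I')$ satisfies
\begin{equation}\label{bessel}
\int_T\|\Pi Z_t\|_2^2\,dt\lesssim n.
\end{equation}

Now we remove the low frequencies of $f_t$. Put $h=2^{1-j_0}$ and
$$
Dg(x):=\sum_{l=0}^{k+1}(-1)^l\binom{k+1}{l}g(x-lhe_1),\qquad x\in I'.
$$
For large $n$ this is a bounded operator from $L_q(I)$ to $L_q(I')$. Write
$s=\langle\omega,x\rangle-b$. Since $\omega_1\ge1/2$, we have $Df_t=f_t$ for
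$s\le h/2$, and in particular on the support of $Z_t$. Moreover, $Df_t=0$ unless
$0\le s\le(k+1)h$, and $|Df_t|\lesssim h^k$. So
\begin{equation}\label{high}
\|Df_t\|_2\lesssim h^{k+1/2}\lesssim\gamma_{j_0}(An)^{-1/2}
\le\Gamma(An)^{-1/2}.
\end{equation}

Let $Q\subset L_q$ be a subspace of dimension at most $n$. Let $g_t\in Q$ be the
best approximation of $f_t$, which is continuous in $t$, and put
$e:=\sup_t\|f_t-g_t\|_q$. Let $\Pi$ be the orthoprojector onto $DQ$.
By~\eqref{signal},
$$
c\,\Gamma=\int_T\langle D(f_t-g_t),Z_t\rangle\,dt
+\int_T\langle Dg_t,\Pi Z_t\rangle\,dt.
$$
The first integral is $O(e(An)^{1/2})$ by H\"older's inequality
and~\eqref{dualnorm}. Since $q\ge2$, the bound~\eqref{high} gives
$\|Dg_t\|_2\lesssim e+\Gamma(An)^{-1/2}$. By~\eqref{bessel} the second integral is
$O(en^{1/2}+A^{-1/2}\Gamma)$. Thus
$$
\Gamma\lesssim e(An)^{1/2}+A^{-1/2}\Gamma.
$$
Fix $A$ so large that the last term is absorbed. Then
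$e\gtrsim(An)^{-1/2}\Gamma_{An}$, and for fixed $A$ this has the order of
$n^{-1/2}\Gamma_n$. The lower bound for $C_d$ follows from $R^0_d\subset C_d$.
\qed

\paragraph{Proof of Lemma~\ref{fourier}.}
Choose $a$ such that $128(3+\log a)\le a^{\eps/2}$. Put $r=sd$, so that $N=a^r$.
We identify $x\in\Z_M^d$ with the string of the $r$ digits of its coordinates in
base $a$. Let $F_a$ be the unitary Fourier matrix of $\Z_a$, and let
$G:=F_a^{\otimes r}$.

First we reduce $F$ to $G$. Every column of $F$ is a tensor product of $r$
vectors of the form $a^{-1/2}(e^{2\pi i\tau y/a})_{y=0}^{a-1}$, $\tau\in\R$.
Expand such a vector in the columns of $F_a$. The coefficient of the $z$-th
column is a value of the Dirichlet kernel, with modulus at most
$$
\min\{1,\ (2\operatorname{dist}(\tau-z,a\Z))^{-1}\}.
$$
These moduli sum to at most $3+\log a$. Therefore
\begin{equation}\label{digits}
F=G\Lambda,\qquad\|\Lambda\|\le(3+\log a)^r.
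\end{equation}

Since $F_a^4$ is the identity, we can write $F_a=e^{i\pi B/2}$, where $B$ is
Hermitian with eigenvalues in $\{0,1,2,3\}$. Let $B_l$ act as $B$ on the $l$-th
tensor factor and as the identity on the others. Put
$\mathcal B:=B_1+\cdots+B_r$. Then $G=e^{i\pi\mathcal B/2}$.

A random eigenvalue of $\mathcal B$, counted with multiplicity, is a sum of $r$
independent variables with values in $\{0,1,2,3\}$. Put
$t=\lfloor\eps r\rfloor$. By Hoeffding's inequality there is an integer
$\nu_0\in[0,3r]$ such that all but $2Ne^{-\eps^2r/18}$ eigenvalues belong to
$\{\nu_0,\ldots,\nu_0+t\}$. On this set the polynomial
$$
p(\nu):=i^{\nu_0}\sum_{l=0}^t(i-1)^l\binom{\nu-\nu_0}{l}
$$
is equal to $i^\nu$. Hence
\begin{equation}\label{lowrank}
\rank(G-p(\mathcal B))\le2N^{1-\kappa},\qquad\kappa:=\frac{\eps^2}{18\log a}.
\end{equation}

For integers $0\le\nu\le3r$ we have $|\binom{\nu-\nu_0}{l}|\le2^{3r+l}$, and so
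$|p(\nu)|\le2^{6r}$. Thus every column of $p(\mathcal B)$ has Euclidean norm at
most $2^{6r}$. Further, $p(\mathcal B)$ is a linear combination of products of at
most $t$ matrices $B_l$. Its entry $(x,y)$ therefore vanishes if $x$ and $y$
differ in more than $t$ digits. So a column has at most $2^ra^t$ nonzero entries,
and
$$
\|p(\mathcal B)\|\le2^{6r}(2^ra^t)^{1/2}\le(128\,a^{\eps/2})^r.
$$
By~\eqref{digits}, \eqref{lowrank} and the choice of $a$, the matrices
$S:=p(\mathcal B)\Lambda$ and $L:=(G-p(\mathcal B))\Lambda$ have the required
properties. \qed

\paragraph{Proof of Lemma~\ref{shifts}.}
Let $\mathbb T^d=\R^d/\Z^d$. Let $\mathcal V_m$ be the de la Vall\'ee Poussin
kernel, that is, the tensor product of $d$ copies of
$2\mathcal F_{2m}-\mathcal F_m$, where $\mathcal F_m$ is the Fej\'er kernel with
coefficients $(1-|l|/m)_+$. Its Fourier coefficients lie in $[0,1]$, equal $1$
on $[-m,m]^d$ and vanish outside $(-2m,2m)^d$. Also
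$\|\mathcal V_m\|_q\lesssim m^{d(1-1/q)}$.

Put $m_0=\lceil n^{1/d}\rceil$ and $m_1=\lceil m_0^{1+\theta}\rceil$, and write
$$
K=K*\mathcal V_{m_0}+U+(K-K*\mathcal V_{m_1}),\qquad
U:=K*(\mathcal V_{m_1}-\mathcal V_{m_0}).
$$
The translates of the first term lie in a space of dimension $O(n)$. The last
term has $L_q$-norm $\lesssim E_{m_1}(K)_q\lesssim n^{-(1+\theta)\alpha/d}$. It
remains to approximate the translates of $U$. This polynomial has degree less
than $2m_1$, and $\max|\widehat U|\lesssim n^{-\beta/d}$.

Take $a$ from Lemma~\ref{fourier}, and let $M$ be the least power of $a$ exceeding
$6m_1$. Then $N=M^d\asymp n^{1+\theta}$. Let $u,w$ run over the grid
$(M^{-1}\Z/\Z)^d$, and put $\mathcal V:=\mathcal V_{2m_1}$. Averaging over the grid
is exact for polynomials of degree less than $M$ in each variable, so
\begin{equation}\label{sampling}
U(x-y)=\sum_{u,w}\mathcal V(x-u)\,C_{u,w}\,\frac{\mathcal V(w-y)}{N},\qquad
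C_{u,w}:=\frac{U(u-w)}{N}.
\end{equation}
For the same reason, and because the Fej\'er kernels are nonnegative,
$$
N^{-1}\sum_w|\mathcal V(w-y)|\le3^d\quad\mbox{for all }y.
$$

The matrix $C$ is a circulant. Thus $C=F\Sigma\overline F$, where $\Sigma$ is
diagonal and each of its entries is either zero or a Fourier coefficient of $U$.
Write $F=L+S$ as in Lemma~\ref{fourier}. Then
$$
C=(L\Sigma\overline F+S\Sigma\overline L)+S\Sigma\overline S.
$$
The matrix in parentheses has rank at most $4N^{1-\kappa}$. This is $O(n)$,
because $\theta\le\kappa$. The remainder satisfies
$\|S\Sigma\overline S\|\lesssim N^{2\eps}n^{-\beta/d}$.

Replace $C$ in~\eqref{sampling} by its low-rank part and take the real part of
the result. We get a function of $x$ that lies in a subspace of dimension $O(n)$,
and this subspace does not depend on $y$. The error in $L_q$ is at most
$$
3^d\,\|\mathcal V\|_q\,\|S\Sigma\overline S\|
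\lesssim N^{1-1/q+2\eps}\,n^{-\beta/d}.
$$
Since $N\asymp n^{1+\theta}$, this is the second term in the lemma. \qed

\end{document}
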